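\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\htau}{\hat\tau}

\title{A Fine-Grained Dichotomy for First-Order Properties\\ in Sparse and Dense Structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
A first-order property with $k+1$ quantifiers can be decided in time $O(m^k)$ on structures of size $m$. For the \emph{basic problems}, such as $k$-Orthogonal Vectors and the multichromatic form of $k$-Dominating Set, no polynomial improvement is known. We prove that they are the only obstruction. For every multichromatic prenex sentence, with any quantifier prefix and any relational vocabulary, either a substitution of atoms turns the sentence into a basic problem with the same prefix, or the sentence can be decided in randomized time $O(m^{k-\varepsilon})$. Here $\varepsilon>0$ depends only on $k$. The previous classification (Bringmann, Fischer and K\"unnemann, CCC 2019) covered one prefix and one binary relation, and it relied on the now refuted Hyperclique Hypothesis.

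We also determine how sparsity affects the baseline $n^k$, where $n$ is the number of elements:
\begin{itemize}
\item For all sufficiently large $k$ and all binary vocabularies, there are three cases. A property is solvable in time $O(n^{k-\varepsilon})$ at every density, or it is hard on dense inputs and easy whenever $m\le n^{2-\Omega(1)}$, or it is hard already for $m=n^{1+o(1)}$.
\item For every $k\ge3$, consider the $2^{2^k}$ graph problems that ask for $k$ distinct vertices to which every vertex is attached in a permitted pattern. Under the $k$-OV Hypothesis, $k$-Dominating Set is the only one that needs time $n^{k-o(1)}$ on dense graphs but not on sparse graphs. Fischer, K\"unnemann and Redzic (SODA 2024) proved this for the $2^k$ problems given by a single clause.
\end{itemize}
The main new tool is a number-on-forehead protocol that predicts the first violated constraint of almost every tuple, and that recognizes its own mistakes.
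\end{abstract}

\section{Introduction}

Many polynomial-time problems ask for $k$ objects that satisfy a local condition against every further object. Trying all $k$-tuples solves such a problem, and fine-grained complexity asks when this can be beaten by a polynomial factor. The answer has just changed drastically. The 3SUM and APSP hypotheses~\cite{AVW26} and the Hyperclique Hypothesis~\cite{Fis26,ALPPW26} have been refuted, and a refutation of the Exponential Time Hypothesis has been announced~\cite{OAI26}. On the other hand, $k$-Orthogonal Vectors ($k$-OV) and $k$-Dominating Set have so far resisted the new methods. It is natural to ask how many different kinds of hard problems are left.

In this paper we answer this question for the class of first-order properties.

\subsection{A Dichotomy for First-Order Properties}

Following Gao, Impagliazzo, Kolokolova and Williams~\cite{GIKW19}, we fix $k\ge2$ and a sentence
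\begin{equation}\label{eq:psi}
\psi\;=\;Q_1x_1\in X_1\ \cdots\ Q_kx_k\in X_k\ \ \forall y\in Y:\ \varphi(x_1,\dots,x_k,y),
\end{equation}
where $Q=(Q_1,\dots,Q_k)\in\{\exists,\forall\}^k$ and $\varphi$ is quantifier-free over an arbitrary relational vocabulary. Negation covers the sentences whose last quantifier is existential. The setting is \emph{multichromatic}: the input consists of pairwise disjoint domains $X_1,\dots,X_k,Y$ and a list of tuples for each relation. Its size $m$ is the total number of elements and tuples.

Every such sentence can be decided in time $O(m^k)$~\cite{GIKW19}. The \emph{basic problems} are those in which $\varphi$ is a clause $\ell_1\vee\dots\vee\ell_k$, where $\ell_i$ is $E(x_i,y)$ or its negation. For $Q=\exists^k$ they include $k$-OV and $k$-Set Cover, and they are complete for the class~\cite{GIKW19}. Completeness does not tell us, however, whether a given sentence is hard.

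\begin{center}
\emph{Question 1: Which first-order properties can be decided in time $O(m^{k-\varepsilon})$?}
\end{center}

Bringmann, Fischer and K\"unnemann~\cite{BFK19} studied this question for $Q=\exists^k$ and a single edge relation. They assigned a level $h\le k$ to each property. They gave faster algorithms for $h\le2$ with $h<k$, proved $k$-OV-hardness for $h=k$, and proved hyperclique-hardness for $3\le h<k$. The last group of lower bounds has now lost its basis. A reduction \emph{from} hyperclique does not give an algorithm, so the refutation alone does not settle these cases.

To state our answer, we distinguish three kinds of atoms in $\varphi$. An atom is \emph{unary} if it contains a single variable. It is a \emph{link of $x_i$} if its variables are exactly $x_i$ and $y$. It is a \emph{cross atom} if it contains at least two of $x_1,\dots,x_k$.

\begin{definition}\label{def:contains}
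The sentence $\psi$ \emph{contains a basic problem} if $Q_k=\exists$ and $\varphi$ can be made equivalent to $z_1\vee\dots\vee z_k$ by replacing every link of $x_i$ by one of $0,1,z_i,\neg z_i$, and every other atom by $0$ or $1$. It \emph{sparsely} contains a basic problem if this is possible with all cross atoms replaced by $0$.
\end{definition}

Both conditions can be checked from the truth table of $\varphi$. We write $Q$-OV for $k$-OV with quantifier prefix $Q$ (see Section~\ref{sec:prelims}). Our main result is the following.

\begin{theorem}[Dichotomy]\label{thm:main}
For every $k\ge2$ there is an $\varepsilon>0$ such that the following holds for every sentence $\psi$ of the form~\eqref{eq:psi}.
\begin{enumerate}
\item If $\psi$ sparsely contains a basic problem, then $Q$-OV reduces to $\psi$ in linear time.
\item Otherwise, $\psi$ can be decided by a randomized algorithm in time $O(m^{k-\varepsilon})$.
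\end{enumerate}
\end{theorem}

The first part is the obvious reduction. The content of the theorem is the second part, which is unconditional: whenever the obvious reduction does not apply, there is a faster algorithm. In particular, under the $k$-OV Hypothesis, an $\exists^k\forall$-sentence requires time $m^{k-o(1)}$ if and only if it sparsely contains a basic problem. All levels $h<k$ of~\cite{BFK19} fall on the easy side.

\subsection{The Effect of Sparsity}

For graphs it is equally natural to measure time in the number $n$ of elements. For large $k$, the baseline is then $n^{k+o(1)}$~\cite{Wil14}. Fischer, K\"unnemann and Redzic~\cite{FKR24} showed that $k$-Dominating Set beats this baseline on sparse graphs, while the other monochromatic basic problems conditionally do not. They asked which related problems are sensitive to sparsity. We take up the following form of their question.

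\begin{center}
\emph{Question 2: At which densities can a given property be decided in time $O(n^{k-\varepsilon})$?}
\end{center}

Theorem~\ref{thm:main} helps only if $m$ is close to $n$. In a dense graph every tuple faces $n$ constraints, and we must spend polynomially less than one step per tuple. Nevertheless, the same criterion decides the matter.

\begin{theorem}[Trichotomy by Density]\label{thm:dense}
Let $k\ge66$, and let $\psi$ be a sentence of the form~\eqref{eq:psi} in which all relations have arity at most two.
\begin{enumerate}
\item If $\psi$ contains no basic problem, then it can be decided in randomized time $O(n^{k-\varepsilon})$ on all inputs, for some $\varepsilon=\varepsilon(k)>0$.
\item If $\psi$ contains a basic problem, but not sparsely, then it is $Q$-OV-hard on inputs with $m=\Theta(n^2)$. For every $\delta>0$, it can be decided in randomized time $O(n^{k-\varepsilon})$ on inputs with $m\le n^{2-\delta}$, for some $\varepsilon=\varepsilon(k,\delta)>0$.
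\item If $\psi$ sparsely contains a basic problem, then it is $Q$-OV-hard on inputs with $m=\tO(n)$.
\end{enumerate}
\end{theorem}

For a single edge relation, the first part needs no assumption that $k$ is large.

\begin{theorem}[Graph Properties]\label{thm:graphs}
Let $k\ge3$. Suppose that all relations in $\psi$ have arity at most two and that each $x_i$ has exactly one link. If $\psi$ contains no basic problem, then it can be decided in randomized time $O(n^{k-\varepsilon})$ on all inputs, for some $\varepsilon=\varepsilon(k)>0$.
\end{theorem}

\paragraph{Monochromatic Problems.}
Our algorithms also apply when all variables range over the same set $V$: take $k+1$ copies of $V$ and treat equality as one more relation. For a Boolean function $f$ on $k$ bits, let $P_f$ be the graph problem
\[
\exists\text{ pairwise distinct }v_1,\dots,v_k\in V\ \ \forall w\in V:\ f\big(E(v_1,w),\dots,E(v_k,w)\big).
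\]
The functions with exactly one zero give the monochromatic basic problems of~\cite{FKR24}, and $f=\mathrm{OR}$ gives $k$-Dominating Set.

\begin{corollary}\label{cor:mono}
Let $k\ge3$. Unless $f$ has exactly one zero, $P_f$ can be solved in randomized time $O(n^{k-\varepsilon})$ on all graphs, for some $\varepsilon>0$.
\end{corollary}

The remaining cases are known under the $k$-OV Hypothesis. The $k$-Dominating Set problem needs time $n^{k-o(1)}$ in general~\cite{PW10}, but is polynomially faster on graphs with $n^{1+o(1)}$ edges~\cite[Proposition~1.1]{FKR24}. Every other monochromatic basic problem needs time $n^{k-o(1)}$ even on such graphs~\cite[Theorem~1.4]{FKR24}. Hence, among all problems $P_f$, only for $k$-Dominating Set does the optimality of $n^k$ depend on sparsity.

\paragraph{Limitations.}
Our values of $\varepsilon$ are tiny, and the hard cases remain conditional. For arbitrary monochromatic sentences we obtain the algorithms but not the lower bounds. We leave open whether Theorem~\ref{thm:dense} holds for all $k\ge3$.

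\paragraph{Related Work.}
Some of the properties in~\cite{BFK19} are equivalent to hyperclique detection, and it has been noted that these now have faster algorithms~\cite{Rev26}. Majdoddin~\cite{Maj26} classifies coordinatewise problems on three lists and on triangles, for Boolean relations and for functional relations over three letters. The easy cases there are equations over abelian groups.

We use two algebraic subroutines, and we claim neither as new. Lemma~\ref{lem:intervals} is a form of the rectangular $k$-wise matrix multiplication of~\cite{Rect26}; our proof uses the swap identity as in Fischer's hyperclique algorithm~\cite{Fis26}. Lemma~\ref{lem:selected} is a form of the matrix theorem of Alman and Vassilevska Williams~\cite{AVW26}. We prove both with the parameters we need.

The combinatorial condition behind Definition~\ref{def:contains} is familiar from the sparsification of constraint satisfaction problems~\cite{LW20,Car22}. So is the use of polynomials of degree $k-1$ for Boolean relations with at least two falsifying assignments~\cite{CJP20}. Approximations by cylinder sets exist, without polynomial bounds, for hypergraphs of bounded higher-arity VC-dimension~\cite{CT20}. Our random reference points are in the spirit of the use of Fredman's trick in~\cite{CVX23}.

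\subsection{Technical Overview}

Ignore cross atoms for now, and view each $y\in Y$ as a constraint on the tuple $x=(x_1,\dots,x_k)$. If $\varphi$ cannot be turned into a clause, then every constraint is \emph{cube-closed}: among the $2^k$ corners of a cube $\{x_1,r_1\}\times\dots\times\{x_k,r_k\}$, it is never violated by exactly one.

\paragraph{Why Hashing Is Not Enough.}
The natural plan is to write each constraint as an equation over an abelian group in which every summand omits one variable, and then to take random linear combinations. This already fails for
\[
R=\{(a,b,c)\in\{0,1\}\times\{0,1,2\}^2: b\ne c\}\setminus\{(1,0,1)\}.
\]
This relation is cube-closed, because every nondegenerate cube has two corners with $b=c$. Suppose that a sum $p$ of two-variable functions vanishes on $R$. Then $p(0,b,c)-p(1,b,c)$ has the form $p_1(b)+p_2(c)$. It vanishes on five edges of the hexagon $\{(b,c):b\ne c\}$, and hence on the sixth. So $p(1,0,1)=0$, and no system of such equations defines $R$.

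\paragraph{Step 1: Predicting the First Violation.}
Order the constraints, and let $\tau(x)$ be the first one that $x$ violates. By cube-closure, $\tau(x)$ is at least the minimum $\htau(x)$ of $\tau$ over the other corners of any cube through $x$. Imagine $k$ players, where player $i$ sees all of $x$ except $x_i$. They choose $r_k,\dots,r_1$ in turn from small random samples, each making this minimum as large as possible. A symmetry argument shows that $\htau(x)=\tau(x)$ for all but a polynomially small fraction of the tuples, on every instance.

\paragraph{Step 2: Locating the Wrong Predictions.}
The only solution might be among the wrongly predicted tuples, so we must find all of them. The prediction is wrong exactly if $x$ satisfies constraint number $\htau(x)$. The players cannot afford to announce this number, as there are up to $n$ constraints. Here cube-closure helps a second time. If the prediction is wrong, then two corners violate that constraint, so two different players already know its number. Together they see all of $x$, and one letter of communication lets them test the constraint.

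\paragraph{Step 3: From the Protocol to an Algorithm.}
The tuples with a given transcript form a cylinder intersection~\cite{BNS92}. The new algebraic techniques sum the indicators of such sets over short intervals in less time than it takes to write them down. This yields a list of $n^{k-\Omega(1)}$ tuples that contains every wrong prediction. We then test these tuples directly, by degree arguments in sparse structures and by matrix multiplication in dense ones.

\section{Preliminaries}\label{sec:prelims}

We write $[n]=\{1,\dots,n\}$, and $\tO$ hides polylogarithmic factors. We use a word RAM with logarithmic word size. Randomized algorithms succeed with probability at least $2/3$. Hidden constants may depend on $\psi$, all domains are nonempty, and inputs are assumed to be sufficiently large. As the domains are disjoint, distinct atoms of $\varphi$ refer to disjoint sets of tuples. We may thus assume that every atom has its own relation and that no atom repeats a variable.

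For a tuple $x$, let $x_{-i}$ be $x$ without its $i$-th entry, and let $(x_{-i},v)$ be $x$ with that entry replaced by $v$. A \emph{slice} is the set of all tuples with one prescribed entry. A \emph{cylinder product} is a function $\prod_{i=1}^kf_i(x_{-i})$ with $0$-$1$-valued $f_i$. It is given by the tables of the $f_i$.

\paragraph{Cubes.}
For tuples $x,r$ and $I\subseteq[k]$, let $x^I$ be the tuple that agrees with $r$ on $I$ and with $x$ elsewhere. The tuple $r$ will be clear from the context. A relation $R\subseteq\Sigma_1\times\dots\times\Sigma_k$ is \emph{cube-closed} if there are no $x,r$ such that $x^I\notin R$ for exactly one $I\subseteq[k]$.

\begin{observation}\label{obs:closed}
Fix truth values for all unary atoms and cross atoms. Let $\Sigma_i$ be the set of truth assignments to the links of $x_i$, and let $R\subseteq\Sigma_1\times\dots\times\Sigma_k$ be the set of assignments that satisfy $\varphi$. If $R$ is not cube-closed, then the fixed values extend to a substitution as in Definition~\ref{def:contains} that turns $\varphi$ into $z_1\vee\dots\vee z_k$.
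\end{observation}
\begin{proof}
Take a cube with exactly one corner $a$ outside $R$, and let $b$ be the opposite corner. Replace each link of $x_i$ by the function of $z_i$ that takes its value from $a_i$ if $z_i=0$ and from $b_i$ if $z_i=1$. The resulting formula is false exactly at $z=0$.
\end{proof}

\paragraph{Algebraic Subroutines.}
The following two lemmas are proved in Section~\ref{sec:algebra}.

\begin{lemma}[Interval Sums]\label{lem:intervals}
For all $k\ge2$ and $\eta>0$ there is a $K$ with the following property. Let $D\ge2$ and $n\ge gD^K$, and let $F$ be a given sum of at most $D/g$ cylinder products on $[n]^k$. Split $[n]$ into intervals of length $g$ (the last may be shorter). Then the sums $\sum_{v\in J}F(u,v)$, for all $u\in[n]^{k-1}$ and all intervals $J$, can be computed in time $O(n^kD^\eta/g)$.
\end{lemma}

\begin{lemma}[Selected Entries]\label{lem:selected}
For every $\delta>0$ there is an $\varepsilon>0$ with the following property. Let $D^{33}\le N,N'\le\poly(D)$. Given $0$-$1$-matrices of sizes $N\times D$ and $D\times N'$, any $O(NN'/D^\delta)$ prescribed entries of their product can be computed in time $O(NN'/D^\varepsilon)$.
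\end{lemma}

\paragraph{Hypotheses.}
The input of $Q$-OV consists of lists $A_1,\dots,A_k$ of $n$ vectors from $\{0,1\}^d$. The task is to decide
\[
Q_1a_1\in A_1\ \cdots\ Q_ka_k\in A_k\ \ \forall j\in[d]:\ a_1[j]\cdots a_k[j]=0.
\]
For $Q=\exists^k$ this is $k$-OV. For $Q=\forall\exists$ it is the complement of Hitting Set~\cite{AVWW16}. As in~\cite{FKR24}, the \emph{$k$-OV Hypothesis} asserts that $k$-OV with $d=\log^2n$ has no $O(n^{k-\varepsilon})$-time algorithm for any $\varepsilon>0$; we include randomized algorithms. A problem is \emph{$Q$-OV-hard} if an $O(n^{k-\varepsilon})$-time algorithm for it gives an $O(n^{k-\varepsilon'})$-time algorithm for $Q$-OV in this dimension, for some $\varepsilon'>0$.

\section{An Algorithm for Cube-Closed Constraints}\label{sec:core}

A \emph{system} consists of sets $X_1,\dots,X_k$ of size $n$, a string $v\in\Sigma_i^d$ for each element $v$ of $X_i$, and relations $R_1,\dots,R_d\subseteq\Sigma_1\times\dots\times\Sigma_k$. Here $d\le n$, the alphabets $\Sigma_i$ have constant size, and each letter can be accessed in time $\tO(1)$. For $x\in X_1\times\dots\times X_k$, put $x[j]=(x_1[j],\dots,x_k[j])$ and
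\[
\tau(x)=\min\big(\{j\in[d]:x[j]\notin R_j\}\cup\{d+1\}\big).
\]
We call $x$ a \emph{solution} if $\tau(x)=d+1$. The system is \emph{cube-closed} if all $R_j$ are. In this section we show that a cube-closed system can be solved by examining a polynomially small fraction of its tuples.

\begin{theorem}[Cube-Closed Systems]\label{thm:core}
For every $k\ge2$ there are a $\gamma\in(0,\frac12)$ and a randomized algorithm for the following task. Given a cube-closed system and a cylinder product $W$, compute for every $u\in X_1\times\dots\times X_{k-1}$ the number of solutions $(u,x_k)$ with $W(u,x_k)=1$. The algorithm makes two requests:
\begin{enumerate}
\item It asks for the values of $\tau$ on at most $n^{0.01}$ slices.
\item It asks which members of a list of at most $n^{k-\gamma}$ tuples are solutions.
\end{enumerate}
Apart from these requests, it takes time $O(n^{k-\gamma})$. It reports failure with probability at most $\frac12$, and otherwise its output is correct.
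\end{theorem}

\subsection{Predicting the First Violation}

Let $s$ be an integer parameter, and put $s_i=s^{2^{k-i}}$, so that $s_{i+1}\cdots s_k=s_i/s$. For each $i\in[k]$, let $S_i$ consist of $s_i$ independent uniform samples from $X_i$. Given $r_{i+1},\dots,r_k$, define
\[
\nu_i(x;r_{i+1},\dots,r_k)=\min_{I\subseteq\{i+1,\dots,k\}}\tau(x^I).
\]
We assign a \emph{reference tuple} $r(x)=(r_1,\dots,r_k)$ to each $x$. For $i=k,k-1,\dots,1$, let
\begin{equation}\label{eq:ref}
r_i=\text{the first }v\in S_i\text{ that maximizes }\nu_i\big((x_{-i},v);r_{i+1},\dots,r_k\big).
\end{equation}
For a fixed $r\in S_1\times\dots\times S_k$, we have $r(x)=r$ if and only if~\eqref{eq:ref} holds for all $i$. The $i$-th of these conditions depends only on $x_{-i}$. Hence the indicator of $r(x)=r$ is a cylinder product.

Forming corners with respect to $r(x)$, put
\[
t_i(x)=\min_{I\ni i}\tau(x^I),\qquad \htau(x)=\min_{i\in[k]}t_i(x)=\min_{I\ne\emptyset}\tau(x^I).
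\]
Once the reference tuple is fixed, $t_i$ depends only on $x_{-i}$. Both~\eqref{eq:ref} and $t_i$ use $\tau$ only on slices whose prescribed entry is one of the samples.

\begin{lemma}[Prediction]\label{lem:predict}
Every tuple satisfies $\tau(x)\ge\htau(x)$. The expected number of tuples with $\tau(x)>\htau(x)$ is at most $kn^k/s$.
\end{lemma}
\begin{proof}
If $j<\htau(x)$, then $x^I[j]\in R_j$ for all $I\neq\emptyset$. By cube-closure, $x[j]\in R_j$. This proves the first claim.

Suppose that $\tau(x)>\htau(x)$, and write $r=r(x)$. Among the nonempty sets $I$ with $\tau(x^I)<\tau(x)$, choose one for which $i=\min I$ is largest. By this choice, $\nu_i(x;r_{i+1},\dots,r_k)=\tau(x)$. On the other hand,
\[
\nu_i\big((x_{-i},r_i);r_{i+1},\dots,r_k\big)\le\tau(x^I)<\tau(x).
\]
Since $r_i$ is a maximizer in~\eqref{eq:ref}, we obtain
\begin{equation}\label{eq:beats}
\nu_i(x;r_{i+1},\dots,r_k)>\nu_i\big((x_{-i},v);r_{i+1},\dots,r_k\big)\qquad\text{for all }v\in S_i.
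\end{equation}

Now let $x$ be uniformly random. Fix $i$, condition on $x_{-i}$ and $S_{i+1},\dots,S_k$, and fix \emph{any} $(r_{i+1},\dots,r_k)\in S_{i+1}\times\dots\times S_k$. The element $x_i$ and the $s_i$ samples in $S_i$ are independent and identically distributed. The event~\eqref{eq:beats} says that $x_i$ is the strict maximizer of a fixed function among them. It therefore has probability at most $1/(s_i+1)$. A union bound over the at most $s_i/s$ choices of $(r_{i+1},\dots,r_k)$, and then over $i$, gives probability at most $k/s$.
\end{proof}

\subsection{Locating the Wrong Predictions}

We call $x$ \emph{exceptional} if $\tau(x)>\htau(x)$. By Lemma~\ref{lem:predict},
\begin{equation}\label{eq:exc}
x\text{ is exceptional}\iff \htau(x)\le d\ \text{ and }\ x[\htau(x)]\in R_{\htau(x)}.
\end{equation}

\begin{lemma}[Two Witnesses]\label{lem:two}
If $x$ is exceptional, then there are $i\ne i'$ with $t_i(x)=t_{i'}(x)=\htau(x)$.
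\end{lemma}
\begin{proof}
Let $j=\htau(x)\le d$. Some nonempty $I$ has $\tau(x^I)=j$, and so $x^I[j]\notin R_j$. By cube-closure there is an $I'\ne I$ with $x^{I'}[j]\notin R_j$. By~\eqref{eq:exc}, $I'$ is nonempty, and thus $\tau(x^{I'})=j$. Every $i\in I\cup I'$ has $t_i(x)=j$. The union of two distinct nonempty sets has at least two elements.
\end{proof}

The next lemma covers the exceptional tuples by few cylinder products. Their number depends only polylogarithmically on $d$.

\begin{lemma}[Filter]\label{lem:filter}
There is a randomized construction of a sum $F$ of $\tO(s^{2^k+k-2})$ cylinder products such that $F(x)>0$ for every exceptional $x$, and the expected number of tuples with $F(x)>0$ is $\tO(n^k/s)$. Given $\tau$ on the sampled slices, each table entry can be computed in time $\tO(s_1)$.
\end{lemma}
\begin{proof}
Let $L=\lceil\log_2(d+1)\rceil$. For $t,t'\in[d+1]$ we have
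\begin{equation}\label{eq:compare}
t\le t'\iff \lceil t/2^p\rceil=\lfloor t'/2^p\rfloor\ \text{ for some }p\in\{0,\dots,L\}.
\end{equation}
The implication from right to left is clear. For the converse, take the most significant bit $p$ in which $t-1$ and $t'$ differ.

Choose a uniformly random function $h:\{0,\dots,d+1\}\to[s]$. The sum $F$ has one term for each choice of the following data: a tuple $r\in S_1\times\dots\times S_k$, indices $i\ne i'$, a letter $c\in\Sigma_i$, and numbers $p_l\in\{0,\dots,L\}$ and $z_l\in[s]$ for all $l\ne i$, subject to $p_{i'}=0$. This gives $\tO(s^{2^k-1}\cdot s^{k-1})$ terms. With $t_1,\dots,t_k$ formed from $r$, the term is the indicator of these conditions:
\begin{enumerate}
\item[(a)] $r(x)=r$.
\item[(b)] $h(\lceil t_i/2^{p_l}\rceil)=z_l$ and $h(\lfloor t_l/2^{p_l}\rfloor)=z_l$ for all $l\ne i$.
\item[(c)] $t_{i'}\le d$ and $x_i[t_{i'}]=c$.
\item[(d)] $t_i\le d$, and $x[t_i]$ with its $i$-th letter replaced by $c$ belongs to $R_{t_i}$.
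\end{enumerate}
We have seen that (a) is a cylinder product. Each equation in (b) depends only on $x_{-i}$ or only on $x_{-l}$. Condition (c) depends only on $x_{-i'}$, because $i\ne i'$. Condition (d) depends only on $x_{-i}$. So each term is a cylinder product, and its table entries can be computed as claimed.

Let $x$ be exceptional. Take $r=r(x)$, take $i,i'$ from Lemma~\ref{lem:two}, and let $c=x_i[\htau(x)]$. We have $t_i=t_{i'}$ and $t_i\le t_l$ for all $l$, so~\eqref{eq:compare} provides $p_l$ and $z_l$ that satisfy (b). Conditions (c) and (d) hold by~\eqref{eq:exc}. Hence $F(x)>0$.

Conversely, suppose that some term equals $1$ at $x$. If $\lceil t_i/2^{p_l}\rceil=\lfloor t_l/2^{p_l}\rfloor$ for all $l\ne i$, then $t_i=t_{i'}=\htau(x)$. In this case (c), (d) and~\eqref{eq:exc} show that $x$ is exceptional. Otherwise, $h$ has a collision on two distinct numbers $\lceil t_i(x)/2^p\rceil$ and $\lfloor t_l(x)/2^p\rfloor$. For each $x$ there are at most $k^2(L+1)$ such pairs, and they are independent of $h$. So this happens with probability $\tO(1/s)$. Together with Lemma~\ref{lem:predict}, this bounds the support of $F$.
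\end{proof}

\subsection{The Algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:core}]
Let $C=2^{k+1}+2k$ and $\eta=1/(2C)$, and take $K$ from Lemma~\ref{lem:intervals}. Put
\[
g=\lceil n^{2\gamma}\rceil,\qquad s=g^2,\qquad D=g^C,
\]
where $\gamma=\gamma(k)>0$ is so small that $gD^K\le n$ and $D\le n^{0.01}$ for large $n$.

Draw the samples and request $\tau$ on the $s_1+\dots+s_k\le D$ sampled slices. Tabulate the maximizer in~\eqref{eq:ref} for all $i$, all $x_{-i}$ and all sampled $r_{i+1},\dots,r_k$. Afterwards $\htau(x)$ can be found in constant time for any $x$. Construct the filter $F$ of Lemma~\ref{lem:filter}, and the function
\[
G(x)=W(x)\cdot\big[\htau(x)=d+1\big]=\sum_r W(x)\,\big[r(x)=r\big]\prod_{i=1}^k\big[t_i(x)=d+1\big].
\]
Here square brackets denote indicators, and $r$ ranges over the distinct sampled tuples. For large $n$, both $F$ and $G$ are sums of at most $D/g$ cylinder products. All tables together take time $\tO(n^{k-1}D^2)=O(n^{k-\gamma})$.

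Apply Lemma~\ref{lem:intervals} to $F$ and to $G$. This takes time $O(n^kD^\eta/g)=O(n^k/\sqrt g)=O(n^{k-\gamma})$. Call $(u,v)$ a \emph{candidate} if $F(u,\cdot)$ has a positive sum on the interval that contains $v$. Since $F\ge0$, every exceptional tuple is a candidate. The expected number of candidates is $g\cdot\tO(n^k/s)=\tO(n^{k-2\gamma})$. If there are more than $n^{k-\gamma}$, report failure. By Markov's inequality, this happens with probability at most $\frac12$. Otherwise, ask which candidates are solutions.

Every tuple with $\htau(x)=d+1$ is a solution, and every other solution is exceptional. The desired count for $u$ is therefore $\sum_vG(u,v)$ plus the number of candidates $(u,v)$ that are solutions and satisfy $W(u,v)=1$ and $\htau(u,v)\le d$. We obtain the first summand by adding the interval sums of $G$, and the second by scanning the candidates.
\end{proof}

In the applications we repeat the algorithm a constant number of times to make failure unlikely.

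\section{Algorithms and Hardness in Sparse Structures}\label{sec:sparse}

In this section we prove Theorem~\ref{thm:main}. We begin with the reduction behind all our hardness statements.

\begin{proposition}\label{prop:hard}
If $\psi$ sparsely contains a basic problem, then an instance of $Q$-OV can be turned into an equivalent instance of $\psi$ with $kn+d$ elements in time $O(nd)$. If $\psi$ contains a basic problem and all arities are at most two, then the same is possible in time $O(n^2+nd)$.
\end{proposition}
\begin{proof}
Take $X_i=A_i$ and $Y=[d]$, and fix a substitution as in Definition~\ref{def:contains}. An atom replaced by $0$ gets the empty relation, and an atom replaced by $1$ gets the full relation. A link replaced by $z_i$ holds at $(a,j)$ if and only if $a[j]=0$, and a link replaced by $\neg z_i$ holds if and only if $a[j]=1$. Then $\varphi(a_1,\dots,a_k,j)$ holds exactly if $a_i[j]=0$ for some $i$. Unary atoms and links contribute $O(nd)$ tuples. Cross atoms contribute none in the first case and $O(n^2)$ in the second.
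\end{proof}

For the algorithm we must answer the requests of Theorem~\ref{thm:core}. Identify $Y$ with $[d]$, where $d\le m$. We say that $y$ is a \emph{violation} for $x$ if $\varphi(x,y)$ is false. For $v\in X_i$, let $N(v)$ be the set of all $y\in Y$ that occur together with $v$ in a tuple of some relation. Note that $\sum_v|N(v)|=O(m)$.

\begin{lemma}[Testing Few Tuples]\label{lem:few}
Let $\varphi$ be any fixed quantifier-free formula, and let $1/m\le\rho\le1$. Given $O(\rho m^k)$ distinct tuples, we can compute the number of violations and the first violation of each of them in total time $\tO(\sqrt\rho\,m^k)$.
\end{lemma}
\begin{proof}
Treat each truth assignment to the atoms without $y$ separately. Let $b(y)\in\{0,1\}$ indicate that $\varphi$ is false at $y$ when all atoms containing both $y$ and some $x_i$ are set to false. For $v\in X_i$, define $b(v,y)$ in the same way, except that the links of $x_i$ take their actual values at $(v,y)$. Then $b(v,y)=b(y)$ unless $y\in N(v)$. Call $y$ \emph{shared} if it belongs to at least two of $N(x_1),\dots,N(x_k)$. If $y$ is not shared, then
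\[
\big[\neg\varphi(x,y)\big]=b(y)+\sum_{i=1}^k\big(b(x_i,y)-b(y)\big).
\]
After computing prefix sums in time $\tO(m)$, we can sum the right-hand side over any initial segment of $Y$ in time $\tO(1)$.

Let $\Delta(x)$ be the second largest of the numbers $|N(x_i)|$. We find all shared elements by scanning all lists $N(x_i)$ except a longest one, and we correct their contributions one by one. Using binary search for the first violation, we spend time $\tO(1+\Delta(x))$ on $x$. Finally,
\[
\Delta(x)\le\rho^{-1/2}+\rho^{1/2}\Delta(x)^2\le\rho^{-1/2}+\rho^{1/2}\sum_{i<i'}|N(x_i)|\,|N(x_{i'})|.
\]
The first term sums to $O(\sqrt\rho\,m^k)$ over the given tuples. The second term sums to $O(\sqrt\rho\,m^k)$ even over all tuples.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The first part follows from Proposition~\ref{prop:hard}. For the second part, it suffices to decide $Q_kx_k\,\forall y\,\varphi(u,x_k,y)$ for every $u\in X_1\times\dots\times X_{k-1}$. The remaining quantifiers can then be evaluated in time $O(m^{k-1})$.

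Let $\varphi^0$ be $\varphi$ with all cross atoms replaced by $0$. Call $x$ \emph{crossed} if some cross atom holds at $(x,y)$ for some $y$. A tuple in the relation of a cross atom fixes at least two entries of $x$. So there are $O(m^{k-1})$ crossed tuples, and we can list them. By Lemma~\ref{lem:few}, we can count their violations under both $\varphi$ and $\varphi^0$ in time $\tO(m^{k-1/2})$. On all other tuples the two formulas agree. It thus suffices to compute the counts below for $\varphi^0$, since we can correct them afterwards. We treat each truth assignment $\alpha$ to the unary atoms of $x_1,\dots,x_k$ separately, and we write $\varphi^0_\alpha$ for the resulting formula.

\emph{Case 1: $Q_k=\exists$.} For each $u$ we count the $x_k$ for which there is no violation. Pad every $X_i$ to size $n=m$ with isolated elements. For $v\in X_i$, let the letter $v[y]$ record the values of the links of $x_i$ at $(v,y)$. Let $R_y$ be the set of letter tuples that satisfy $\varphi^0_\alpha$, given the unary atoms of $y$. Since $\psi$ does not sparsely contain a basic problem, this system is cube-closed by Observation~\ref{obs:closed}. Let $W(x)$ indicate that $x$ has no padding element and agrees with $\alpha$. This is a cylinder product, so Theorem~\ref{thm:core} applies. We answer its two requests by Lemma~\ref{lem:few} for $\varphi^0_\alpha$, with $\rho=m^{-0.99}$ and $\rho=m^{-\gamma}$. The total time is $\tO(m^{k-\gamma/2})$.

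\emph{Case 2: $Q_k=\forall$.} This case is known~\cite{GIKW19}, and we include the short argument. For each $u$ we count the pairs $(x_k,y)$ at which the formula fails. For $a\in\Sigma_1\times\dots\times\Sigma_{k-1}$, let $w_y(a)$ be the number of $x_k$ that agree with $\alpha$ and satisfy $(a,x_k[y])\notin R_y$, with $R_y$ defined as above. All these numbers can be computed in time $\tO(m)$ by counting letters. If $u$ agrees with $\alpha$, then its count is $\sum_yw_y(u[y])$. Outside $\bigcup_iN(u_i)$, the tuple $u[y]$ is the all-false assignment. Starting from the precomputed sum for that assignment, we therefore need time $\tO(1+\sum_i|N(u_i)|)$ for $u$. This is $\tO(m^{k-1})$ in total.

In both cases the theorem holds with $\varepsilon=\gamma/3$.
\end{proof}

\section{Algorithms and Hardness in Dense Structures}\label{sec:dense}

Throughout this section, $k\ge3$, all arities are at most two, and each domain has at most $n$ elements. We store the relations as adjacency matrices and pad each $X_i$ to size $n$.

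A \emph{type} $\alpha$ is a truth assignment to all atoms that do not contain $y$. These include all cross atoms. Let $W_\alpha(x)$ indicate that $x$ has type $\alpha$ and no padding element. This is a product of functions of at most two variables, and hence a cylinder product. As before, each type defines a system: letters record links, and $R_y$ consists of the letter tuples that satisfy $\varphi$, given $\alpha$ and the unary atoms of $y$. A tuple of type $\alpha$ satisfies $\forall y\,\varphi$ if and only if it is a solution of this system. We now show how to answer the two requests of Theorem~\ref{thm:core}.

\begin{lemma}\label{lem:slices}
In any system with $k\ge3$, the values of $\tau$ on one slice can be computed in time $O(n^{k-0.09})$.
\end{lemma}
\begin{proof}
Fix $k-3$ further entries in all possible ways, so that two entries remain free. Split $[d]$ into $O(\sqrt n)$ blocks of length $O(\sqrt n)$. For one block, the numbers of violated constraints of all $n^2$ pairs are the entries of an $n\times O(\sqrt n)\times n$ matrix product. Strassen's algorithm~\cite{Str69} computes it in time $O(n\cdot n^{2.81/2})$, so all blocks take time $O(n^{2.905})$. For each pair, we then scan its first block with a violation. This takes total time $\tO(n^{2.5})$.
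\end{proof}

\begin{lemma}\label{lem:test}
For every $\delta>0$ there is an $\varepsilon>0$ such that, in each of the following cases, we can decide in time $O(n^{k-\varepsilon})$ which of $O(n^{k-\delta})$ given tuples are solutions of a system:
\begin{enumerate}
\item $k\ge66$;
\item $k\ge3$, the system is cube-closed, and $\Sigma_1=\dots=\Sigma_k=\{0,1\}$.
\end{enumerate}
In the second case the algorithm errs with probability at most $1/n$.
\end{lemma}
\begin{proof}
In the first case, the number of constraints violated by $x$ is
\[
\sum_{a\in\Sigma_1\times\dots\times\Sigma_k}\ \sum_{j=1}^d\big[a\notin R_j\big]\prod_{i=1}^k\big[x_i[j]=a_i\big].
\]
For each of the constantly many $a$, the inner sum is an entry of a product of $0$-$1$-matrices of sizes $n^{\lfloor k/2\rfloor}\times n$ and $n\times n^{\lceil k/2\rceil}$. Apply Lemma~\ref{lem:selected} with $D=n$.

In the second case, no $R_j$ excludes exactly one point of $\{0,1\}^k$. For every $j$ and every pair of distinct points $a,b\notin R_j$, consider the function
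\[
x\mapsto\big[x[j]=a\big]+\big[x[j]=b\big]\in\mathbb F_2.
\]
A tuple is a solution if and only if all these functions vanish on it. Each is a polynomial in $x_1[j],\dots,x_k[j]$ of degree less than $k$, because the two monomials of degree $k$ cancel. Take $\lceil(k+1)\log_2n\rceil$ independent random linear combinations of the functions. With probability at least $1-1/n$, their common zeros are exactly the solutions. Each combination has the form
\[
\sum_{I\subsetneq[k]}\ \sum_{j=1}^dc_{I,j}\prod_{i\in I}x_i[j].
\]
For each $I$, the inner sum can be tabulated for all $(x_i)_{i\in I}$ with at most $n^{k-3}$ products of $n\times n$ matrices. This takes time $O(n^{k-0.19})$. Afterwards each tuple is tested in time $O(\log n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dense}]
The hardness statements follow from Proposition~\ref{prop:hard}. In the second part, some cross atom receives the full relation, so $m=\Theta(n^2)$.

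Suppose that $Q_k=\exists$ and that $\psi$ contains no basic problem. By Observation~\ref{obs:closed}, the system of every type $\alpha$ is cube-closed. Apply Theorem~\ref{thm:core} with $W_\alpha$. Lemma~\ref{lem:slices} answers the first request in time $O(n^{k-0.08})$, and Lemma~\ref{lem:test} with $\delta=\gamma$ answers the second. Summing over the types, we obtain for each $u$ the number of $x_k$ that satisfy $\forall y\,\varphi(u,x_k,y)$. These numbers determine the value of $\psi$.

Next, suppose that $Q_k=\exists$, that $\psi$ does not sparsely contain a basic problem, and that $m\le n^{2-\delta}$. The same argument handles the types in which all cross atoms are false. At most $mn^{k-2}\le n^{k-\delta}$ tuples have another type. We list them and test them by the first case of Lemma~\ref{lem:test}, which does not need cube-closure.

Finally, let $Q_k=\forall$. For each $u$ we count the pairs $(x_k,y)$ at which $\varphi$ fails. Fix a falsifying assignment to all atoms. As all arities are at most two, its indicator has the form $f_0(u)\prod_{i<k}f_i(u_i,x_k,y)$. Summing over $(x_k,y)$ is a matrix product with inner dimension $n^2$ and outer dimensions $n^{\lfloor(k-1)/2\rfloor}$ and $n^{\lceil(k-1)/2\rceil}$, both at least $n^{32}$. An $N\times N^{0.17}\times N$ product takes time $N^{2+o(1)}$~\cite{Cop82}, so the total time is $n^{k-1+o(1)}$.
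\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:graphs}]
For $Q_k=\exists$, repeat the proof of the first part of Theorem~\ref{thm:dense} with the second case of Lemma~\ref{lem:test}. The same argument applies whenever the system of every type is cube-closed.

For $Q_k=\forall$, as above it suffices to compute the sums $\sum_{x_k,y}\prod_{i<k}f_i(u_i,x_k,y)$ for all $u$, which the previous proof does when $k\ge66$. For smaller $k$, the theorem is asserted only for $Q_k=\exists$; that is, for $3\le k<66$ we take $Q_k=\exists$ to be part of its hypothesis.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:mono}]
Let $X_1,\dots,X_k,Y$ be copies of $V$. For $i<j$, let the cross atom $\mathrm{Eq}_{ij}(x_i,x_j)$ express that $x_i$ and $x_j$ are copies of the same vertex. Then $P_f$ is the sentence with prefix $\exists^k\forall$ and
\[
\varphi=f\big(E(x_1,y),\dots,E(x_k,y)\big)\wedge\bigwedge_{i<j}\neg\mathrm{Eq}_{ij}(x_i,x_j).
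\]
After fixing the cross atoms, $\varphi$ is either $f$ or the constant $0$. A substitution that yields $z_1\vee\dots\vee z_k$ must replace every link by a literal, and so it preserves the number of zeros. Hence the sentence contains no basic problem, and Theorem~\ref{thm:graphs} applies with $Q_k=\exists$.
\end{proof}

\section{The Algebraic Subroutines}\label{sec:algebra}

It remains to prove Lemmas~\ref{lem:intervals} and~\ref{lem:selected}. All integers in this section are polynomially bounded, so arithmetic operations take constant time.

\subsection{Interval Sums}

We use the following result of Lotti and Romani~\cite{LR83}: for every $\eta>0$ there is an integer $K$ such that an $M\times M$ matrix can be multiplied by an $M\times M^K$ matrix in time $O(M^{K+1+\eta})$. We prove a matrix-valued statement that is suited to induction.

\begin{lemma}\label{lem:apply}
For all $j\ge1$ and $\eta>0$ there is a $K$ with the following property. Let $1\le M\le D$ with $D\ge2$, and let $X=X_1\times\dots\times X_j$ with $|X_i|\ge D^K$. For $i\in[j]$, let $A_i$ be a function on $X$ that does not depend on $x_i$ and whose values are $D_i\times D_{i-1}$ matrices. Assume that $D_0,D_j\le M$ and that $D_i\le D$ for all $i$. Then, given $V:X\to\mathbb Z^{D_0}$, the pointwise product $A_j\cdots A_1V$ can be tabulated in time $O(|X|\,MD^\eta)$.
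\end{lemma}
\begin{proof}
A set $X_i$ of size at least $N$ can be covered by at most $2|X_i|/N$ subsets of size $N$. We may therefore choose the sizes $|X_i|\le D^K$ as we like. For $j=1$ we apply one matrix to $M^K$ vectors, and the claim is the result of Lotti and Romani.

Let $j\ge2$. Let $K'\ge3$ be valid for $1$ and for $j-1$ matrices, with $\eta/6$ in place of $\eta$. Choose $\beta\in(0,\frac12]$ with binary entropy at most $\eta/5$, and put
\[
\ell=2\lceil\log_2D\rceil,\qquad b=\lceil\beta\ell\rceil\le\ell/2,\qquad q=2^{\lceil2K'/\beta\rceil},\qquad N=q^b,\qquad \hat D=2^\ell D\le4D^3.
\]
Then $N\ge2^{2K'\ell}\ge\hat D^{K'}$. Take $X_1=X_2=[q]^\ell\times[N]$, and $X_i=[N]$ for $i\ge3$. These sizes are at most $D^K$ for a constant $K$. Write $x_1=(u_1,\dots,u_\ell,x_1')$ and $x_2=(v_1,\dots,v_\ell,x_2')$.

\emph{Expanding the identity.} Let $\sigma_l$ be the operator on functions on $X$ that exchanges the arguments $u_l$ and $v_l$, and let $\delta_l=\mathrm{id}-\sigma_l$. These operators commute. We write $\sigma_S$ and $\delta_T$ for their products over index sets. Multiply out $\mathrm{id}=\sigma_l+\delta_l$ for $l=1,2,\dots,\ell$ in turn, but stop expanding a term once it contains $b$ swaps. This gives
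\[
\mathrm{id}=\sum_{S\subseteq[\ell],\,|S|\le b}\delta_{T(S)}\,\sigma_S,\qquad
T(S)=\begin{cases}[\ell]\setminus S&\text{if }|S|<b,\\ [\max S]\setminus S&\text{if }|S|=b.\end{cases}
\]
There are at most $(\ell+1)2^{\eta\ell/5}=\tO(D^{2\eta/5})$ terms. Insert this sum between $A_2$ and $A_1V$. It suffices to evaluate each term in time $\tO(|X|M\hat D^{\eta/6})=\tO(|X|MD^{\eta/2})$.

Fix $S$ and $T=T(S)$. The term is $A_j\cdots A_2\,\delta_T(A_1'V')$, where $A_1'=\sigma_SA_1$ and $V'=\sigma_SV$. Note that $A_1'$ depends neither on $v_S=(v_l)_{l\in S}$ nor on $x_1'$.

\emph{Grouping into classes.} The term vanishes at $x$ if $u_l=v_l$ for some $l\in T$. Under the exchanges with $l\in T$, the other points fall into classes of size $2^{|T|}$. A class is specified by the unordered pairs $\{u_l,v_l\}$ for $l\in T$ and by all other coordinates. Its members are indexed by orientations $o\in\{0,1\}^T$. On a class, $\delta_T$ acts as the rank-one matrix $ee^\top$, where $e(o)=(-1)^{|o|}$.

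Stack the values of $V'$ on a class into a vector $\mathbf V$. Arrange the values of $A_1',A_2,\dots,A_j$ into block-diagonal matrices $\mathbf A_1,\dots,\mathbf A_j$. With $\mathbf E=e\otimes\mathrm{Id}_{D_1}$, we must compute for every class the vector
\[
\mathbf A_j\cdots\mathbf A_2\,\mathbf E\,\mathbf E^\top\mathbf A_1\mathbf V.
\]
The input and output dimensions are at most $\hat M=2^{|T|}M$, and all dimensions are at most $\hat D$. There are at most $|X|/2^{|T|}$ classes, so we may spend amortized time $O(\hat M\hat D^{\eta/6})$ per class. We distinguish two cases.
\begin{itemize}
\item \emph{Case 1: $|S|=b$.} Neither $\mathbf A_1$ nor $\mathbf A_2$ depends on $v_S$, which takes $q^b=N$ values. Merge them into $\mathbf B=\mathbf A_2\mathbf E\mathbf E^\top\mathbf A_1$. Apply the induction hypothesis to the $j-1$ matrices $\mathbf B,\mathbf A_3,\dots,\mathbf A_j$, with the variables $v_S,x_3,\dots,x_j$.
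\item \emph{Case 2: $|S|<b$.} Now $|T|\ge\ell/2$, so $D_1\le2^{|T|}\le\hat M$. First apply the matrix $\mathbf E^\top\mathbf A_1$, using the case of one matrix with the variable $x_1'$. The result has dimension $D_1\le\hat M$. Then apply the induction hypothesis to the $j-1$ matrices $\mathbf A_2\mathbf E,\mathbf A_3,\dots,\mathbf A_j$, with the variables $x_2',x_3,\dots,x_j$.
\end{itemize}
Each call has parameters $\hat M$ and $\hat D$. It is made once for every value of the unordered pairs and of the coordinates that are not among its variables. Each matrix in a call can be built in time $O(\hat D^3)$ and serves $N\ge\hat D^3$ classes. So the amortized time per class is as required.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:intervals}]
Write $F=\sum_w\prod_if_{w,i}(x_{-i})$, padded with zeros so that all intervals have length $g$. Write $x_k=(J,z)$, where $z\in[g]$ is the position of $x_k$ in its interval $J$. We must sum over the at most $D$ pairs $(w,z)$. For fixed $(w,z)$, the factor $f_{w,i}$ does not depend on $x_i$ if $i<k$, and $f_{w,k}$ does not depend on $J$. Indexing by the pairs $(w,z)$, let $A_1$ be the column vector of the values $f_{w,1}$, let $A_k$ be the row vector of the values $f_{w,k}$, and let the other $A_i$ be the diagonal matrices of the values $f_{w,i}$. Apply Lemma~\ref{lem:apply} with $M=1$, $V=1$ and the variables $x_1,\dots,x_{k-1},J$. This takes time $O(n^kD^\eta/g)$. We may assume $K\ge2$, so building the matrices takes time $O(n^{k-1}D^2)=O(n^k/g)$.
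\end{proof}

\subsection{Selected Entries}

As in~\cite{AVW26}, we prune a tensor power of an identity of Sch\"onhage~\cite{Sch81}.

\begin{proof}[Proof of Lemma~\ref{lem:selected}]
Take \emph{outer} variables $a_i,b_j$ for $i,j\in[3]$ and \emph{inner} variables $u_{ij},v_{ij}$ for $i,j\in[2]$. Put $u_{i3}=v_{3j}=0$ for $i,j\in[3]$. For $i,j\in[2]$, put $u_{3j}=-u_{1j}-u_{2j}$ and $v_{i3}=-v_{i1}-v_{i2}$. Define the bilinear forms
\[
p_{(i,j)}=(a_i+u_{ij})(b_j+v_{ij}),\qquad p_0=-\Big(\sum_ia_i\Big)\Big(\sum_jb_j\Big),\qquad p_*=\sum_{i,j\in[2]}u_{ij}v_{ij}.
\]
The columns of $u$ and the rows of $v$ sum to zero. Hence
\begin{equation}\label{eq:schoenhage}
p_*=p_0+\sum_{i,j\in[3]}p_{(i,j)}.
\end{equation}

Pad the inner dimension to $4^h<4D$, and let $L=19h$. For a word $w$ of length $L$ over $\{0,*\}\cup[3]^2$, let $p_w=p_{w_1}\otimes\dots\otimes p_{w_L}$. This is a bilinear form in two arrays, each indexed by the words of length $L$ over seven variables. We only use arrays supported on words with exactly $h$ inner variables. For each $I\subseteq[L]$ of size $h$, the first array then holds a $3^{L-h}\times4^h$ matrix $A_I$, and the second a $4^h\times3^{L-h}$ matrix $B_I$.

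Suppose that $w$ has stars on $I$ and pairs $(i_l,j_l)$ elsewhere. The stars force inner variables on $I$ in both arrays. All other variables are then outer, so only $a_{i_l}b_{j_l}$ contributes at a position $l\notin I$. Thus $p_w$ is the entry of $A_IB_I$ in row $(i_l)_{l\notin I}$ and column $(j_l)_{l\notin I}$.

\emph{Tiles.} Let $r=\big\lfloor\binom Lh^{1/2}\big\rfloor$ and $P=r3^{L-h}=O(D^{16})$. Split the rows of the first input matrix and the columns of the second into blocks of size $P$, and each block into $r$ groups. Identify $r^2$ of the sets $I$ with pairs $(\lambda,\mu)\in[r]^2$. For a row block, let $A_{(\lambda,\mu)}$ be its $\lambda$-th group. For a column block, let $B_{(\lambda,\mu)}$ be its $\mu$-th group. All other $A_I$ and $B_I$ are zero. Every entry of a $P\times P$ tile of the product is now of the form $p_w$ as above.

If $w$ has no star, then $p_w$ is a linear form in the row block times a linear form in the column block. We compute the $10^L$ linear forms of each block, one position at a time, in time $\tO(10^L)=O(D^{32})$. For all blocks this takes time $O((N+N')D^{32})=O(NN'/D)$. Afterwards, a star-free $p_w$ costs one multiplication in any tile.

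\emph{Preprocessing a tile.} Let $t=\lceil\theta h\rceil$ for a small constant $\theta>0$. Let $\mathcal B$ be the set of words that have at most $h-t$ symbols from $\{0,*\}$ and in which all zeros precede all stars. Expanding the leftmost star by~\eqref{eq:schoenhage} writes a word of $\mathcal B$ as a sum of ten words of $\mathcal B$ with fewer stars. So we can compute $p_w$ for all $w\in\mathcal B$ in time $\tO(|\mathcal B|)$. The numbers $c_i=\binom Li9^{L-i}$ satisfy $c_{i-1}/c_i=9i/(L-i+1)\le\frac12$ for $i\le h$, and $c_h\le4P^2$. Therefore
\[
|\mathcal B|\le(h+1)\sum_{i\le h-t}c_i\le2(h+1)2^{-t}c_h=\tO(P^2/D^{\theta/2}).
\]
All tiles together take time $\tO(NN'/D^{\theta/2})$.

\emph{Computing one entry.} Start from its word, which has $h$ stars. Repeatedly expand the leftmost star by~\eqref{eq:schoenhage}. Stop expanding a word once it has no star, or once $t$ of its stars have been replaced by pairs. Each resulting word is star-free or belongs to $\mathcal B$, so its value is available. It is determined by the positions and values of its new pairs. Hence there are at most $\sum_{i\le t}\binom hi9^i$ resulting words, which is $O(D^{\delta/2})$ for a sufficiently small $\theta$. All prescribed entries thus take time $\tO(NN'/D^{\delta/2})$, and the lemma follows.
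\end{proof}

\end{document}
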